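\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
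\DeclareMathOperator{\Id}{Id}

\title{A global Torelli theorem for Hitchin fibres and generalised Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Galois covering of curves and an integral representation of its group define a polarised abelian variety, the generalised Prym variety. We study whether it determines the covering. We prove that it does for every finite group and every faithful irreducible representation, provided the covering is sufficiently ramified. For Weyl groups we show that the ramification of a cameral covering is enough. As an application, for every simple group $G$ and all curves of large genus, each regular fibre of the $G$-Hitchin system determines the curve and the point of the Hitchin base, up to scaling and automorphisms of the root system. No generality assumption is made.
\end{abstract}

\subjclass[2020]{14H40, 14H30, 14H70, 14C34}
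\keywords{Prym variety, Torelli theorem, Hitchin system, cameral covering.}

\maketitle

\section{Introduction}

A finite group acting on a curve splits its Jacobian into pieces indexed by the rational representations of the group. These pieces include the classical Prym varieties, the new parts of Jacobians of cyclic coverings and, up to isogeny, the Prym--Tyurin varieties of Kanev \cite{Ka}. They also describe the regular fibres of the Hitchin system \cite{Hi, Fa, Do, DG}.

We work over $\CC$. Fix a finite group $W\neq 1$ and a lattice $\Lambda$ of rank $n$ with an action of $W$, such that $V=\Lambda\otimes\QQ$ is faithful and irreducible. Fix also an invariant positive definite integral form on $\Lambda$. A \emph{$W$-covering} is a quotient map $\pi:Y\to B=Y/W$, where $W$ acts faithfully on a smooth connected projective curve $Y$. Following Donagi \cite{Do}, its \emph{generalised Prym variety} is
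$$P(\pi)=\big((\Lambda\otimes JY)^W\big)^0 .$$
The form on $\Lambda$ and the intersection form of $Y$ define a polarisation $\Xi$ on $P(\pi)$. The Torelli problem asks whether $(P(\pi),\Xi)$ determines $\pi$.

For double coverings the answer depends on the ramification. By theorems of Ikeda \cite{Ik} and of Naranjo and Ortega \cite{NO} it is positive if there are at least six branch points, while for two or four branch points the Prym map has fibres of positive dimension \cite{NO}. The proof in \cite{NO} finds the covering inside the base locus of $|\Xi|$. This does not carry over to a general representation. For instance, for $W(E_8)$-coverings of the line $\Xi$ is a multiple of a principal polarisation. For cyclic coverings there are generic Torelli theorems, see \cite{BS}. For Higgs bundles, the known Torelli theorems for an arbitrary group recover the curve from the whole moduli space, see \cite{BGH}, and not from one fibre of the Hitchin map.

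\subsection*{Results and methods}
Let $\pi':Y'\to B'$ be a second $W$-covering. We call a polarised isomorphism $\varphi:P(\pi)\to P(\pi')$ \emph{geometric} if there are an isomorphism $h:Y\to Y'$ and an isometry $a$ of $V$ normalising $W$, such that
$$h(wy)=(awa^{-1})h(y)\quad\text{for all } w\in W,\ y\in Y,$$
and $\varphi$ agrees with $a\otimes h_*$ on $H_1(P(\pi),\QQ)$. In this case $h$ is an isomorphism of coverings.

Our first theorem concerns Weyl groups. We say that $\pi$ is of \emph{cameral type of degree $\ell$} if every non-trivial stabiliser is generated by a reflection, and each conjugacy class $\mathcal C$ of reflections occurs over exactly $2|\mathcal C|\ell$ points of $B$. Smooth cameral coverings with values in a line bundle of degree $\ell>0$ are of this type.

\begin{thm}[Theorem \ref{weyl}]
Let $W$ be an irreducible Weyl group of rank at least $2$ and $\Lambda$ an invariant lattice in its reflection representation. There is an $\ell_0$ with the following property. If $\pi,\pi'$ are of cameral type of degrees $\ell\geq\max(\ell_0,2g(B)-2)$ and $\ell'\geq\max(\ell_0,2g(B')-2)$, then every polarised isomorphism $P(\pi)\to P(\pi')$ is geometric.
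\end{thm}

For an arbitrary group we need more branch points. We say that $\pi$ is \emph{$\varepsilon$-ramified} if $W$ is generated by those subgroups that are the stabiliser of at least $\varepsilon g(Y)$ points of $Y$.

\begin{thm}[Theorem \ref{general}]
For every $W$, $\Lambda$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $\pi,\pi'$ are $\varepsilon$-ramified, $g(Y)\geq C(g(B)+1)$ and $g(Y')\geq C(g(B')+1)$, then every polarised isomorphism $P(\pi)\to P(\pi')$ is geometric.
\end{thm}

The Hitchin system corresponds to the extreme case $\ell=2g(B)-2$ of the first theorem. For a regular point $s$ of the Hitchin base we denote by $(P_s,\Xi_s)$ the polarised abelian variety acting on the fibre over $s$, see Section \ref{secthitchin}.

\begin{thm}[Theorem \ref{hitchin}]
Let $G$ be a simple complex group of rank at least $2$. There is a $g_0$ with the following property. Let $s,s'$ be regular points of the $G$-Hitchin bases of curves $B,B'$ of genus at least $g_0$. If $(P_s,\Xi_s)\cong(P_{s'},\Xi_{s'})$, then $p^*s'=\lambda\cdot a(s)$ for an isomorphism $p:B\to B'$, an automorphism $a$ of the root system and some $\lambda\in\CC^*$.
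\end{thm}

Rank one is covered by \cite{NO}, so the Torelli problem for Hitchin fibres has a positive answer in large genus for every simple group. We do not compute the constants, and the problem remains open in small genus.

The proofs use the curves $y\mapsto\sum_w w\rho\otimes wy$ in $P(\pi)$, for $\rho\in\Lambda$. For suitable $\rho$ such a curve passes through the origin with multiplicity comparable to its degree. Lazarsfeld \cite{La} used curves of this kind to bound the Seshadri constant of a Jacobian by the gonality. After transport by $\varphi$, the curve has to lie on every theta divisor of $JY'$ that is very singular at the origin. As in \cite{NO}, we translate this into the instability of a direct image bundle. It follows that $\varphi$ is induced by a correspondence with coefficients in $\End(V)$, whose bidegree is bounded independently of the genus. Since $\varphi$ preserves the polarisations, the coefficients form a unitary matrix. They are also integral, and an argument with shortest vectors, similar to the proof that a definite lattice has a unique orthogonal decomposition, shows that the correspondence is a graph.

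\subsection*{Structure.}
Section 2 collects lemmas on divisors on coverings with many ramification points. In Section 3 we construct the correspondence and give a criterion for $\varphi$ to be geometric. We verify it for Weyl groups in Section 4 and for arbitrary groups in Section 5. Section 6 contains the application to the Hitchin system and an open question.

\section{Preliminary results}

For smooth projective curves $Z,Y$ let $\Corr(Z,Y)$ be the free abelian group on the irreducible curves in $Z\times Y$ that dominate both factors. An element $E\in V\otimes\Corr(Z,Y)$ gives divisors $E_z\in V\otimes\Div(Y)$ and induces a map $H_1(Z,\QQ)\to V\otimes H_1(Y,\QQ)$. The \emph{bidegree} of $E$ is the pair of degrees of its support over $Z$ and over $Y$. The group $W$ always acts diagonally on tensor products. Note that $V^W=0$.

In the first three lemmas $\pi:Y\to B$ is a $W$-covering, $g=g(B)$, and $W$ is generated by non-trivial elements that have at least $F$ fixed points each. We refer to these elements as the generators. For a divisor $D$ we denote by $\|D\|$ the sum of the absolute values of its coefficients.

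\begin{lem}\label{descent}
If $\cO_Y(D)\cong\pi^*M$ for some $M\in\Pic(B)$ and $2\|D\|<F$, then $D\in\pi^*\Div(B)$.
\end{lem}

\begin{proof}
Let $u$ be a rational section of $\pi^*M$ with divisor $D$ and let $\sigma$ be a generator. The rational function $\sigma^*u/u$ has degree at most $\|D\|$. It equals $1$ at every fixed point of $\sigma$ outside the support of $D$, and there are more than $\|D\|$ such points. Hence $\sigma^*u=u$. So $u$ is invariant under $W$ and descends to $B$.
\end{proof}

\begin{lem}\label{faithful}
Let $E\in V\otimes\Corr(Z,Y)$ be invariant under $W$, with support of degree less than $F$ over $Z$. If $E$ induces zero on homology, then $E=0$.
\end{lem}

\begin{proof}
For a general $z\in Z$ write $E_z=\sum v_j\otimes y_j$. The points $y_j$ are distinct and unramified, and they move with $z$ with non-zero velocities $\xi_j\in T_{y_j}Y$. By assumption $\sum\omega(\xi_j)v_j=0$ for every holomorphic form $\omega$ on $Y$. By Serre duality there is a meromorphic function $u$ on $Y$ with values in $V\otimes\CC$, which has polar parts $v_j\otimes\xi_j$ at the points $y_j$ and no other poles. After averaging we may assume that $u(wy)=wu(y)$.

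For a generator $\sigma$, the function $(1-\sigma)u$ has fewer than $F$ poles, all simple, and it vanishes at the fixed points of $\sigma$. So it is zero. Thus $u$ takes values in $V^W\otimes\CC=0$, and all $v_j$ vanish.
\end{proof}

The next lemma describes the points of $JY$ that lie on all theta divisors of high multiplicity at the origin. It is important that the bound does not depend on $g$.

\begin{lem}\label{structure}
Let $t\geq0$ be an integer, put $t'=t+|W|$ and assume $F\geq|W|^2t'$. Let $\alpha\in\Pic^0(Y)$ satisfy $h^0(L\otimes\alpha)>0$ for every $L\in\Pic^{g(Y)-1}(Y)$ with $h^0(L)>t$. Then $\alpha\cong\pi^*M(D)$ with $M\in\Pic(B)$ and $D$ effective of degree less than $|W|t'$.
\end{lem}

\begin{proof}
Let $\cE=\pi_*\alpha$. By the Riemann--Hurwitz formula, $b=g(Y)-1-|W|(g+t)$ is non-negative. Let $A\in\Pic^{g+t}(B)$, so that $h^0(\pi^*A)>t$. If $h^0(\alpha\otimes\pi^*A)$ were zero, then $h^1(\alpha\otimes\pi^*A)=b$, and twisting $\pi^*A$ by $b$ general points would give a bundle $L$ that violates the hypothesis. Hence $h^0(\cE\otimes A)>0$.

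We first find a subbundle of $\cE$ of slope greater than $-t'$. For $A\in\Pic(B)$ let $\cF_A\subset\cE$ be the smallest subbundle with $H^0(\cF_A\otimes A)=H^0(\cE\otimes A)$. Let $f(e)$ be its rank for a general $A$ of degree $e$. This function is non-decreasing, and $1\leq f(e)\leq|W|$ for $e\geq g+t$. So $f(e)=f(e+1)=:f$ for some $e$ with $g+t\leq e<g+t'$. For general $A$ of degree $e$ and general $x,x_1\in B$ we get $\cF_A=\cF_{A(x)}=\cF_{A(x-x_1)}$. Repeating this $g$ times, we see that $\cF=\cF_A$ does not depend on the general $A$.

The pair $(A(x),x)$ is general, so the sections of $\cF\otimes A(x)$ generate its fibre at $x$. Therefore $h^1(\cF\otimes A)=h^1(\cF\otimes A(x))$. By Serre duality, every section of $K_B\otimes\cF^\vee\otimes A^{-1}$ vanishes at the general point $x$, so $h^1(\cF\otimes A)=0$. Hence $\chi(\cF\otimes A)>0$, which gives $\deg\cF>-ft'$.

Now we show that $f=1$. Let $\lambda_1:\pi^*\cF\to\alpha$ be the natural map and put $\lambda_w=w^*\lambda_1:\pi^*\cF\to w^*\alpha$. At the generic point of $Y$ these maps have no common kernel. Suppose that $\lambda_1$ and $\lambda_\sigma$ are generically independent for a generator $\sigma$, and complete them to $f$ generically independent maps $\lambda_w$. Their determinant is a non-zero section of a line bundle of degree $-|W|\deg\cF<|W|^2t'\leq F$. But it vanishes at every fixed point of $\sigma$, because $\lambda_1=\lambda_\sigma$ there. This is a contradiction. So $\ker\lambda_1$ is invariant under $W$, hence zero, and $f=1$. We take $M=\cF$, and for $D$ the zero divisor of $\lambda_1$.
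\end{proof}

We will use the Castelnuovo--Severi inequality in the following form.

\begin{lem}\label{discriminant}
Let $S\in\Corr(Z_1,Z_2)$ be a reduced curve of bidegree $(d_1,d_2)$. The number of points of $Z_1$ over which $S$ is not \'etale, and the ramification degree of the normalisation of $S$ over $Z_1$, are both at most
$$d_2(2g(Z_2)-2)+2d_1d_2.$$
\end{lem}

\begin{proof}
Both numbers are bounded by the degree of the discriminant of $S\to Z_1$. By adjunction this degree is $2p_a(S)-2-d_1(2g(Z_1)-2)=S^2+d_2(2g(Z_2)-2)$. The Hodge index theorem gives $S^2\leq2d_1d_2$.
\end{proof}

\section{From isomorphisms to correspondences}

In this section $\pi,\pi'$ are $\varepsilon$-ramified and $\varphi:P(\pi)\to P(\pi')$ is a polarised isomorphism. Let $N=\dim P(\pi)$. A quantity is called \emph{bounded} if it is bounded in terms of $W$, $\Lambda$ and $\varepsilon$, and we assume that $N$ is large in terms of these data. We have $N\leq ng(Y)$ and, by the Chevalley--Weil formula,
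\begin{equation}\label{dim}
2N=n(2g(B)-2)+\sum_{x\in B}\operatorname{codim}V^{I_x},
\end{equation}
where $I_x$ is the stabiliser of a point over $x$. There are at least $\varepsilon g(Y)/|W|$ branch points, and the same holds for $\pi'$. So the ratios of $N$, $g(Y)$ and $g(Y')$ are bounded. In particular, the lemmas of Section 2 apply to both coverings with $F$ comparable to $N$.

\begin{prop}\label{bounded}
Let $\gamma:Y\to JY'$ be a morphism such that $\deg\gamma^*\Theta/N$ and $N/\#\gamma^{-1}(0)$ are bounded. Then there is an effective $D\in\Corr(Y,Y')$ of bounded degree over both factors, such that
$$\gamma(y)-[D_y]\in\pi'^*\Pic(B')\quad\text{for all }y\in Y.$$
\end{prop}

\begin{proof}
We may assume that $\gamma$ is not constant. Choose a bounded integer $t$ with $t\cdot\#\gamma^{-1}(0)\geq\deg\gamma^*\Theta$. Let $L\in\Pic^{g(Y')-1}(Y')$ with $h^0(L)>t$. By Riemann's singularity theorem, the divisor $\{\alpha\mid h^0(L\otimes\alpha)>0\}$ has multiplicity greater than $t$ at the origin, so it contains $\gamma(Y)$. By Lemma \ref{structure} there is a bounded $j$ for which the closed set
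$$\{(y,A)\in Y\times\Sym^jY'\mid\gamma(y)-[A]\in\pi'^*\Pic(B')\}$$
surjects onto $Y$. Take the least such $j$. For a general $y$, the divisor $A$ contains no fibre $\pi'^*x'$ by minimality, and so it is unique by Lemma \ref{descent}. We obtain a morphism $Y\to\Sym^jY'$. It defines an effective divisor $D$ on $Y\times Y'$ of degree $j$ over $Y$, which satisfies the required relation for every $y$.

Let $\Gamma$ be a component of $D$ that dominates $Y'$, and let $H\subset W$ be its stabiliser for the action on the second factor. The general $D_y$ contains no fibre, so $H\neq W$. Choose a subgroup $I\not\subset H$ that is the stabiliser of at least $\varepsilon g(Y')$ points of $Y'$. The map $Y'/H\to B'$ is ramified at the images of these points. Let $\overline\Gamma$ be the image of $\Gamma$ in $Y\times B'$ and let $b$ be its degree over $B'$. It is birational to $\Gamma/H$, so its normalisation maps to $Y'/H$ with degree at least $b/|W|$. Lemma \ref{discriminant} gives
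$$\frac{b}{|W|}\cdot\frac{\varepsilon g(Y')}{|W|}\leq j(2g(Y)-2)+2jb.$$
Hence $b$ is bounded, and so is the degree of $\Gamma$ over $Y'$.

It remains to exclude horizontal components. Write $D=D^0+Y\times A$ with $D^0\in\Corr(Y,Y')$, and suppose that $A$ contains a point over $x'\in B'$. For $y\in\gamma^{-1}(0)$ the divisor $D_y$ is a pullback by Lemma \ref{descent}, so it contains $\pi'^*x'$. Since $A$ does not contain $\pi'^*x'$, the divisor $D^0_y$ has a point over $x'$. By the previous paragraph this happens for a bounded number of $y$, which is a contradiction.
\end{proof}

Put $\Tr=\sum_{w\in W}w\otimes w_*$. On $V\otimes H_1(Y,\QQ)$ this is $|W|$ times the orthogonal projector onto $H_1(P(\pi),\QQ)$. For a subgroup $I\subset W$ we define
$$M_I=\Big\{v\in\Lambda\ \Big|\ \sum_{\tau\in I}\tau v=0\Big\},\qquad \Lambda^\sharp=\{v\in V\mid(w-1)v\in\Lambda\text{ for all }w\in W\}.$$
We fix once and for all a basis of every $M_I$, and dual bases $\lambda_i$, $\chi_i$ of $\Lambda$ and $\Hom(\Lambda,\ZZ)$.

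Let $\eta>0$, let $I\neq 1$ be the stabiliser of at least $\eta N$ points of $Y$, and let $\rho$ be a basis vector of $M_I$. In this paragraph the bounds, and the required size of $N$, also depend on $\eta$. Consider
$$\gamma_\rho:Y\to\Lambda\otimes JY,\qquad y\mapsto\sum_{w\in W}w\rho\otimes[wy].$$
The degree is zero because $\sum w\rho=0$. The map takes invariant values and vanishes at the points with stabiliser $I$, so its image lies in $P(\pi)$. On homology, $\gamma=\chi_i\varphi\gamma_\rho:Y\to JY'$ induces $\xi\mapsto\chi_i\varphi\Tr(\rho\otimes\xi)$. Since $\varphi$ is an isometry for the Hodge metrics, this map has norm at most $|\chi_i||W||\rho|$. For an orthonormal basis $\omega_k$ of holomorphic forms on $Y'$ we get
$$\deg\gamma^*\Theta=\sum_k\|\gamma^*\omega_k\|^2\leq\big(|\chi_i||W||\rho|\big)^2g(Y).$$
So Proposition \ref{bounded} provides a correspondence $D^i$ for each $i$. We put
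$$D^\rho=\sum_i\lambda_i\otimes D^i\in\Lambda\otimes\Corr(Y,Y'),\qquad E^\rho=\frac1{|W|}\sum_{w\in W}wD^\rho,$$
where $W$ acts on $\Lambda$ and on $Y'$. Averaging kills $\Lambda\otimes\pi'^*\Pic(B')$, so $E^\rho$ induces $\xi\mapsto\varphi\Tr(\rho\otimes\xi)$. The class of $(w-1)D^\rho_y$ lies in $\Lambda\otimes\pi'^*\Pic(B')$, because $\varphi\gamma_\rho(y)$ is invariant. Hence Lemma \ref{descent} shows that
\begin{equation}\label{pullback}
D^\rho_y-E^\rho_y\in V\otimes\pi'^*\Div(B')\ \text{ for all }y,\qquad D^\rho_y\in\Lambda\otimes\pi'^*\Div(B')\ \text{ if }\gamma_\rho(y)=0.
\end{equation}

We now assemble the $E^\rho$ into one object. For $E=\sum c_\Gamma\otimes\Gamma\in\End(V)\otimes\Corr(Y,Y')$ we write $c(y,y')=c_\Gamma$ if $(y,y')$ is a general point of $\Gamma$, and $c(y,y')=0$ off the support. We denote by $c^*$ the adjoint of $c\in\End(V)$, and put $\|c\|^2=\tr(c^*c)$.

\begin{prop}\label{kernel}
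There is an $E\in\End(V)\otimes\Corr(Y,Y')$ of bounded bidegree that induces
$$\varphi\circ\Tr:V\otimes H_1(Y,\QQ)\to V\otimes H_1(Y',\QQ)$$
and satisfies $c(wy,w'y')=w'c(y,y')w^{-1}$ for all $w,w'\in W$. For a general $y$, respectively a general $y'$, we have
\begin{equation}\label{unitary}
\sum_{y'\in Y'/W}c(y,y')^*c(y,y')=\Id_V,\qquad\sum_{y\in Y/W}\|c(y,y')\|^2=n.
\end{equation}
\end{prop}

\begin{proof}
Take $\eta=\varepsilon/n$. The subgroups $I$ that are the stabiliser of at least $\eta N$ points generate $W$. The spaces $M_I\otimes\QQ=(V^I)^\perp$ therefore span $V$. Choose a basis of $V$ among the corresponding vectors $\rho$ and define $E$ by $E\rho=E^\rho$ on this basis. Then $E$ has bounded bidegree, induces $\psi=\varphi\circ\Tr$, and satisfies $c(y,w'y')=w'c(y,y')$. The correspondence with coefficients $c(wy,y')w$ has the same properties, because $\Tr\circ(w\otimes w_*)=\Tr$. By Lemma \ref{faithful} it equals $E$.

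The adjoint of $\psi$ for the polarisations is $\psi^\dagger=\varphi^{-1}\circ\Tr$. It is induced by $E^t=\sum c_\Gamma^*\otimes\Gamma^t$, since transposed correspondences induce adjoint maps \cite[\S 11.5]{BL}. So $E^t\circ E$ induces $\psi^\dagger\psi=|W|\Tr$. The same map is induced by $|W|\sum_w w\otimes\operatorname{graph}(w)$, and by Lemma \ref{faithful} the two correspondences coincide. Comparing the coefficients of the diagonal, we get $\sum_{y'\in Y'}c(y,y')^*c(y,y')=|W|\Id_V$. The summand is constant on orbits, which gives the first identity. The second follows from the same argument for $E\circ E^t$ by taking the trace.
\end{proof}

From now on $\Gamma$ denotes a component of the support of $E$. Let $S\subset B\times B'$ be the reduced image of this support, let $(d,d')$ be its bidegree, and let $\Delta\subset B$ be the set of points over which $S$ is not \'etale. The two sums in \eqref{unitary} have $d$ and $d'$ non-zero terms respectively. By Lemma \ref{discriminant},
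\begin{equation}\label{Delta}
\#\Delta\leq d'(2g(B')-2)+2dd'.
\end{equation}

\begin{prop}\label{integral}
Fix $\eta>0$ and let $N$ be large also in terms of $\eta$. Let $I$ be the stabiliser of at least $\eta N$ points of $Y$ and let $\rho\in M_I$.
\begin{enumerate}[(i)]
\item For every $\Gamma$ we have $c_\Gamma\rho\in\Lambda^\sharp$.
\item Let $(y_0,y_0')\in\Gamma$, where $y_0$ has stabiliser $I$ and $\pi(y_0)\notin\Delta$. Then $c_\Gamma\rho\in M_{I'}$, where $I'$ is the stabiliser of $y_0'$.
\end{enumerate}
\end{prop}

\begin{proof}
By linearity we may assume that $\rho$ is a basis vector of $M_I$. Then $E\rho=E^\rho$ by Lemma \ref{faithful}. Put $v=c_\Gamma\rho$ and let $(y,y')$ be a general point of $\Gamma$. By \eqref{pullback}, the coefficient of $D^\rho_y$ at $wy'$ is $wv+v_0$, with $v_0\in V$ independent of $w$. All these coefficients lie in $\Lambda$, which proves (i).

For (ii), take $(y,y')$ close to $(y_0,y_0')$ and let $U$ be a small disc around $x'=\pi'(y_0')$. Since $\pi(y_0)\notin\Delta$, the curve $S$ has only one point in $\{\pi(y)\}\times U$. So the part of $D^\rho_y$ lying over $U$ is
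$$\sum_{w}wv\otimes wy'+v_0\otimes\pi'^*\pi'(y')+\sum_k v_k\otimes\pi'^*x'_k,$$
where the $x'_k$, $k\geq1$, are other points of $U$. They are not branch points, as $y$ is general, so $v_k\in\Lambda$ for $k\geq 1$. We let $y$ tend to $y_0$ and use \eqref{pullback} to get
$$\sum_{w}wv\otimes wy_0'+\Big(v_0+\sum_{k\geq1}v_k\Big)\otimes\pi'^*x'=\lambda\otimes\pi'^*x'\quad\text{with }\lambda\in\Lambda.$$
The first sum is invariant and the other terms have average zero, so the first sum vanishes. Its coefficient at $y_0'$ is $\sum_{\tau\in I'}\tau v$. It also follows that $v_0\in\Lambda$, hence $v\in\Lambda$. Thus $v\in M_{I'}$.
\end{proof}

We can now state the criterion that is used in the next two sections.

\begin{prop}\label{criterion}
Consider the following conditions.
\begin{enumerate}[(A)]
\item There is a non-zero $\rho\in V$ such that, for every $\Gamma$, either $c_\Gamma\rho=0$ or $|c_\Gamma\rho|\geq|\rho|$.
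\item The stabilisers of the points of $Y\setminus\pi^{-1}(\Delta)$ generate $W$.
\end{enumerate}
If (A) holds, then $d'\leq n$. If (A) and (B) hold, then $\varphi$ is geometric.
\end{prop}

\begin{proof}
Assume (A). The orbit of $\rho$ spans $V$, so for each $\Gamma$ there is a $w$ with $c_\Gamma w\rho\neq0$. As $c_\Gamma w$ is again a coefficient of $E$, we get $\|c_\Gamma\|\geq1$. The second identity in \eqref{unitary} gives $d'\leq n$.

By the first identity and (A), for a general $y$ there is exactly one orbit $Wy'$ with $c(y,y')\rho\neq0$. Setting $\theta(y)=\pi'(y')$ defines a morphism $\theta:Y\to B'$, and $(\pi(y),\theta(y))\in S$. Let $\tau\in W$ fix a point $y_1$ with $\pi(y_1)\notin\Delta$. When $y$ tends to $y_1$, the points $(\pi(y),\theta(y))$ and $(\pi(y),\theta(\tau y))$ of $S$ have the same limit. Since $S\to B$ is \'etale there, they coincide. So $\theta\circ\tau=\theta$, and (B) shows that $\theta$ is invariant under $W$.

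If $c(y,y')\neq0$, then $c(w^{-1}y,y')\rho=c(y,y')w\rho\neq0$ for some $w$, so $\pi'(y')=\theta(y)$. Hence $d=1$. By \eqref{unitary}, every $c_\Gamma$ is an isometry and $d'=1$. Thus $S$ is the graph of an isomorphism $B\to B'$.

Fix $\Gamma$ and put $a=c_\Gamma$. The coefficients $w'a$ are distinct, so $\Gamma$ has degree one over $Y$. It is therefore the graph of an isomorphism of coverings $h:Y\to Y'$. If $h(wy)=w'h(y)$, then $a=w'aw^{-1}$, that is, $w'=awa^{-1}$. Finally, $E=\sum_{w'}w'a\otimes\operatorname{graph}(w'h)$. Hence $\varphi\circ\Tr=\Tr\circ(a\otimes h_*)=(a\otimes h_*)\circ\Tr$, and $\varphi$ is geometric.
\end{proof}

\section{Coverings with Weyl group monodromy}

When $\ell=2g(B)-2$, the bound \eqref{Delta} has the same order as the number of branch points. It is then not enough to know that $d'$ is bounded, and we need an explicit estimate.

Let $W$ be an irreducible Weyl group of rank $n\geq2$ and $V$ its reflection representation. Let $R$ be the set of primitive vectors of $\Lambda$ that lie on the $(-1)$-eigenline of a reflection. If $\sigma$ is the reflection in $\rho\in R$, then $M_{\langle\sigma\rangle}=\ZZ\rho$ and $(1-\sigma)\Lambda\subset\ZZ\rho$. So $R$ is a reduced irreducible root system with Weyl group $W$, and $\Lambda^\sharp$ is its weight lattice. We scale the form so that short roots have $|\rho|^2=2$, and regard all roots as short in the simply laced case. Let $m$ be the number of short roots. The least value $\mu$ of $|v|^2$ on $\Lambda^\sharp\setminus\{0\}$ is as follows.
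$$\begin{array}{c|ccccccc}
R&A_n&B_n&C_n&D_n\ (n\geq4)&E_6&E_7&E_8,\,F_4,\,G_2\\ \hline
\mu&\frac n{n+1}&\min(2,\frac n2)&1&1&\frac43&\frac32&2
\end{array}$$
For $c\in\End(V)$ we put $\kappa(c)=\sum|c\rho|^2$, the sum being over the short roots. By Schur's lemma, $\kappa(c)=\frac{2m}n\|c\|^2$.

\begin{lem}\label{roots}
Let $c\neq0$ map the short roots into $\Lambda^\sharp$. Then $\kappa(c)\geq2$. If equality holds, then $R=B_2$ and $\ker c$ is spanned by a short root.
\end{lem}

\begin{proof}
The short roots span $V$, so $\kappa(c)\geq2\mu$. This settles the cases with $\mu>1$. In types $A_n$ with $n\geq2$, $C_n$ with $n\geq3$ and $D_n$, every short root is a sum of two short roots. So at least four short roots lie outside $\ker c$, and $\kappa(c)\geq4\mu\geq\frac83$. For $B_2=C_2$ there are two pairs of short roots and $\mu=1$, which gives the statement.
\end{proof}

\begin{thm}\label{weyl}
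There is an $\ell_0$, depending only on $W$ and $\Lambda$, with the following property. If $\pi,\pi'$ are of cameral type of degrees $\ell\geq\max(\ell_0,2g(B)-2)$ and $\ell'\geq\max(\ell_0,2g(B')-2)$, then every polarised isomorphism $\varphi:P(\pi)\to P(\pi')$ is geometric.
\end{thm}

\begin{proof}
Every reflection has $|W|\ell$ fixed points on $Y$, and $g(Y)\leq|R||W|\ell$ by the Riemann--Hurwitz formula. So both coverings are $\varepsilon$-ramified with $\varepsilon=1/|R|$. By \eqref{dim}, $N$ is large if $\ell_0$ is. Hence Section 3 applies, and Proposition \ref{integral} holds for every subgroup generated by one reflection. Replacing $\varphi$ by its inverse if necessary, we assume $\ell\geq\ell'$. Then \eqref{Delta} gives
\begin{equation}\label{Delta2}
\#\Delta\leq d'\ell+2dd',
\end{equation}
where $2dd'$ is bounded and so may be assumed smaller than $\ell$.

We call a branch point of $\pi$ short or long according to the length of the corresponding roots. There are $m\ell$ short branch points, and we claim that one of them lies outside $\Delta$. By \eqref{unitary},
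$$\sum_{y\in Y/W}\kappa(c(y,y'))=2m.$$
By Proposition \ref{integral}(i) and Lemma \ref{roots}, each of the $d'$ non-zero terms is at least $2$. So $d'\leq m$. If $d'<m$, the claim follows from \eqref{Delta2}.

Suppose that $d'=m$. Then $R=B_2$, $d'=4$, and every $\ker c_\Gamma$ is spanned by a short root. Assume that the reflection $\sigma$ in a long root fixes a point $y_1$ with $\pi(y_1)\notin\Delta$. Choose $(y_1,y_1')\in\Gamma$. The component $(\sigma\times1)\Gamma$ also passes through this point, and $S$ is \'etale over $B$ at its image. So for $y$ close to $y_1$, the points of the two components near $(y_1,y_1')$ that lie over $y$ belong to one $W$-orbit in $Y'$. Hence $c_\Gamma\sigma=w'c_\Gamma$ for some $w'$, and $\sigma$ preserves $\ker c_\Gamma$. This is false, because $\sigma$ exchanges the two lines of short roots. Thus all $4\ell$ long branch points lie in $\Delta$. Since $\#\Delta<5\ell$, the claim follows in this case too.

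Let $y_0$ lie over a short branch point outside $\Delta$, and let $\rho$ be a short root whose reflection fixes $y_0$. Every $\Gamma$ has a point over $y_0$. By Proposition \ref{integral}(ii), $c_\Gamma\rho$ is an integral multiple of a root. So condition (A) of Proposition \ref{criterion} holds, and $d'\leq n$. Now \eqref{Delta2} gives $\#\Delta<(n+1)\ell$. The roots of each length span $V$, so each class of reflections occurs over at least $2n\ell$ points. One of these lies outside $\Delta$. Hence (B) holds as well, and $\varphi$ is geometric.
\end{proof}

\section{Coverings with arbitrary Galois group}

For a general group, a stabiliser that occurs at few points may give vectors that are too short for condition (A). We avoid such points by a pigeonhole argument.

\begin{thm}\label{general}
For every $W$, $\Lambda$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $\pi,\pi'$ are $\varepsilon$-ramified, $g(Y)\geq C(g(B)+1)$ and $g(Y')\geq C(g(B')+1)$, then every polarised isomorphism $\varphi:P(\pi)\to P(\pi')$ is geometric.
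\end{thm}

\begin{proof}
Let $k$ be the bound for $d$ and $d'$ given by Proposition \ref{kernel}, and let $b$ be the number of non-trivial subgroups of $W$. Put $\eta_j=\frac\varepsilon n(2kb|W|)^{-j}$. For each of the two coverings and each subgroup $I\neq1$, count the points with stabiliser $I$. For some $j\leq2b$, none of these $2b$ numbers lies in the interval $[\eta_{j+1}N,\eta_jN)$. We call $I$ \emph{common} for a covering if the count is at least $\eta_jN$. For each covering, the common subgroups generate $W$.

Let $\rho$ be a shortest non-zero vector in the union of the lattices $M_I$, where $I$ is common for $\pi$ or for $\pi'$. Replacing $\varphi$ by $\varphi^{-1}$ and $E$ by $E^t$ if necessary, we assume that $\rho\in M_{I_0}$ with $I_0$ common for $\pi$.

Call $x\in B$ \emph{bad} if $x\in\Delta$, or if $(x,x')\in S$ for a branch point $x'$ of $\pi'$ whose stabilisers are not common. By \eqref{Delta}, the number of points of $Y$ over bad points is at most
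$$|W|\big(2kg(B')+2k^2\big)+|W|kb\,\eta_{j+1}N.$$
The second term equals $\eta_jN/2$. The first is smaller than $\eta_jN/2$ if $C$ is large, because $g(B')+1\leq g(Y')/C$ and $g(Y')/N$ is bounded. So every subgroup that is common for $\pi$ is the stabiliser of a point that does not lie over a bad point. This gives condition (B).

Let $y_0$ be such a point for $I_0$. By Proposition \ref{integral}(ii) with $\eta=\eta_{2b}$, every $c_\Gamma\rho$ lies in some $M_{I'}$, where $I'$ is trivial or common for $\pi'$. In the first case $M_{I'}=0$. So (A) holds by the choice of $\rho$, and Proposition \ref{criterion} applies.
\end{proof}

As an example, let $q\geq2$ and let $Y_f$ be the smooth projective model of $y^q=f(x)$, with deck transformation $\sigma$. The \emph{new part} of $JY_f$ is $(\ker\Phi_q(\sigma))^0$ with the restricted polarisation, where $\Phi_q$ is the cyclotomic polynomial.

\begin{cor}
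For every $q\geq2$ there is an $r_0$ with the following property. Let $f,f'$ be squarefree polynomials of degrees at least $r_0$. If the new parts of $JY_f$ and $JY_{f'}$ are isomorphic as polarised abelian varieties, then the coverings $Y_f\to\mathbb P^1$ and $Y_{f'}\to\mathbb P^1$ are isomorphic.
\end{cor}

\begin{proof}
Take $W=\ZZ/q$ and let $\Lambda$ be the dual of $\ZZ[\zeta_q]$, with a multiple of the form dual to $\tr_{\QQ(\zeta_q)/\QQ}(u\bar v)$. Evaluation at $1$ identifies $(\Lambda\otimes JY_f)^W$ with $\ker\Phi_q(\sigma)$. The two polarisations differ by a constant factor, because $\sum_k\tr(u\zeta_q^{-k})^2=q\tr(u\bar u)$. The covering is totally ramified over the roots of $f$ and $g(Y_f)\leq q\deg f$. So Theorem \ref{general} applies with $\varepsilon=1/q$.
\end{proof}

\section{Application to the Hitchin system}\label{secthitchin}

Let $G$ be a simple complex group with maximal torus $T$, cocharacter lattice $\Lambda$, Cartan algebra $\ft=\Lambda\otimes\CC$ and Weyl group $W$. Let $B$ be a curve of genus $g\geq2$. The Hitchin base is $H^0(B,(\ft\otimes K_B)/W)$. The group $\CC^*$ and the automorphisms of the root system act on it through $\ft$. A point $s$ defines the cameral covering $\pi_s:Y_s\to B$, where $Y_s$ is the preimage of $s(B)$ in $\ft\otimes K_B$. We denote by $\tau\in\ft\otimes H^0(Y_s,\pi_s^*K_B)$ the tautological section.

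We call $s$ \emph{regular} if its discriminant has simple zeros. Then $Y_s$ is smooth. For a root $\alpha$ of $G$, the divisor of $\alpha(\tau)$ is the reduced fixed locus of the reflection $\sigma_\alpha$. It meets every component of $Y_s$, so $Y_s$ is connected. Thus $\pi_s$ is of cameral type of degree $2g-2$.

We recall the following facts from \cite{DG} and \cite[\S1.2]{DP}. The Hitchin fibre over a regular $s$ is a torsor under $H^1(B,\cT)$ for a certain group scheme $\cT$, and $P_s=H^1(B,\cT)^0$ is an abelian variety. If $G\neq SO(2n+1)$, then $\cT=\big(\pi_{s*}(\Lambda\otimes\cO^*_{Y_s})\big)^W$. If $G=SO(2n+1)$, then $P_s$ is dual to the corresponding abelian variety for $Sp(2n)$, which has the same cameral covering \cite[Theorem A]{DP}. The next lemma is known, see \cite{Da}. We include a short proof.

\begin{lem}\label{identify}
If $G\neq SO(2n+1)$, then pullback to $Y_s$ is an isomorphism $P_s\to P(\pi_s)$.
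\end{lem}

\begin{proof}
Both tangent spaces are $(\ft\otimes H^1(\cO_{Y_s}))^W$, so it suffices to prove injectivity. A torsor in the kernel is the sheaf of invariant sections for a $W$-linearisation of the trivial $T$-bundle, given by a cocycle $z:W\to T$. Invariant sections exist near the fixed points of $\sigma_\alpha$. So $z(\sigma_\alpha)$ has the form $u/\sigma_\alpha(u)=\alpha^\vee(\alpha(u))$ with $u\in T$. The simple roots define a surjection $T\to(\CC^*)^n$, so one $u$ serves for all simple reflections. Hence $z$ is a coboundary and the torsor is trivial.
\end{proof}

We give $P_s$ the polarisation $\Xi_s$ of $P(\pi_s)$. For $SO(2n+1)$ we take the dual of the polarisation for $Sp(2n)$.

\begin{thm}\label{hitchin}
Let $G$ be a simple complex group of rank at least $2$. There is a $g_0$ with the following property. Let $s,s'$ be regular points of the $G$-Hitchin bases of curves $B,B'$ of genus at least $g_0$. If $(P_s,\Xi_s)\cong(P_{s'},\Xi_{s'})$, then $p^*s'=\lambda\cdot a(s)$ for an isomorphism $p:B\to B'$, an automorphism $a$ of the root system and some $\lambda\in\CC^*$.
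\end{thm}

\begin{proof}
By duality we may assume that $G\neq SO(2n+1)$. By Lemma \ref{identify} and Theorem \ref{weyl}, the isomorphism is geometric. So we obtain an isometry $a$ of $V$ normalising $W$, and an isomorphism $h:Y_s\to Y_{s'}$ over an isomorphism $p:B\to B'$. The isometry sends every coroot to a rational multiple of a coroot. The squared lengths of coroots of different lengths have ratio $2$ or $3$, which is not a square. So the multiple is $\pm1$, and $a$ is an automorphism of the root system.

We identify $B$ with $B'$ by $p$. The section $\tau_1=a^{-1}h^*\tau'$ is $W$-equivariant, so $\alpha(\tau_1)$ vanishes on the fixed locus of $\sigma_\alpha$. Hence $\alpha(\tau_1)$ is a constant multiple of $\alpha(\tau)$ for every root $\alpha$. The coordinates of $\tau$ are linearly independent, as their relations form a proper subrepresentation of $\ft^\vee$. It follows that $\tau_1=A\tau$ for a linear map $A$ whose transpose has every root as an eigenvector. Since the root system is irreducible, $A$ is a scalar $\lambda$, which is non-zero. Thus $h^*\tau'=\lambda a\tau$, and $p^*s'=\lambda\cdot a(s)$.
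\end{proof}

\begin{rem}
Lemma \ref{roots} fails for $A_1$, which is why rank one is excluded. For $G=SL(2)$ the variety $P_s$ is the Prym variety of a double covering with $4g-4$ branch points. So for $g\geq3$ the conclusion of Theorem \ref{hitchin} follows from \cite[Theorem 1.1]{NO}, and the case of $PGL(2)$ follows by duality. The examples of \cite[Theorem 1.2]{NO}, with two or four branch points, show that Theorem \ref{general} is false if one only assumes that the genus of $Y$ is large.
\end{rem}

The genus has to be large because the bidegree obtained in Proposition \ref{bounded}, which grows with $|W|$, must be small compared with the number of branch points. The case of rank one suggests that this restriction may come from the method.

\begin{question}
Does Theorem \ref{hitchin} hold with $g_0=3$ for every simple group $G$?
\end{question}

\end{document}
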